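\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,left=24mm,right=24mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Wmin}{\overline{W}}
\newcommand{\Wc}{\overline{W}^{\rm c}}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Incompressible strings via shears]{An elementary derivation of \\ incompressible string models via shears}
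\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engl and Kreisbeck identified the $\Gamma$-limits that describe thin strings of incompressible elastic material, for all energy scalings $\eps^\alpha$ with $0\leq\alpha<2$. We give a short, self-contained proof of their result. Our recovery sequences are piecewise affine and are given by one explicit formula. They come from factorizing matrices of determinant one into shears, in a basis that is tilted against the axis of the string. Volume is preserved exactly from the outset, so no mollification, moving frame or correction of the determinant is needed. The argument also extends the result for multi-well energies from $\alpha<\frac12$ to the optimal range $\alpha<1$.
\end{abstract}

\maketitle

\section{Introduction}

A pointwise constraint on the deformation gradient usually does little harm to the lower bound in a dimension reduction problem, since it only increases the energy. The work lies in the upper bound, where the constraint has to hold exactly along a recovery sequence. This note concerns the constraint of incompressibility in the passage from three-dimensional elasticity to strings.

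Without constraints, string and membrane energies were obtained as variational limits by Acerbi, Buttazzo \& Percivale~\cite{ABP91} and Le Dret \& Raoult~\cite{LeR95}; for curved strings and intermediate scalings, see Scardia~\cite{Sca06}. Incompressible membranes were treated by Trabelsi~\cite{Tra06} and by Conti \& Dolzmann~\cite{CoD06}. The method of~\cite{CoD06} is to build a regular deformation whose determinant is close to one, and then to remove the error by an inner perturbation that solves an ordinary differential equation. Corrections of this kind have since been used for plates~\cite{CoD09}, rods~\cite{EnK21} and fractured membranes~\cite{MeR26}.

The theory of incompressible strings is due to Engl \& Kreisbeck~\cite{EnK19}, and their proof, the only one we know of, follows this route as well. To prepare the inner perturbation, they smooth polygonal curves by means of B\'ezier curves, insert loops where a curve reverses its direction, and construct adapted moving frames. We show that the inner perturbation and all of its preparation can be replaced by linear algebra.

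\subsection{Problem formulation}

We adopt the setting of~\cite{EnK19}. Let $L>0$, let $\omega\subset\R^2$ be a bounded Lipschitz domain, and put $\Omega=(0,L)\times\omega$. A deformation $v$ of the thin body $(0,L)\times\eps\omega$ is represented on $\Omega$ by $u(x)=v(x_1,\eps x_2,\eps x_3)$, so that $\nabla v$ turns into
\begin{align*}
\nabla^\eps u=\bigl(\partial_1u\,\big|\,\tfrac1\eps\partial_2u\,\big|\,\tfrac1\eps\partial_3u\bigr).
\end{align*}
Given $W_0:\R^{3\times3}\to[0,\infty)$, set $W(F)=W_0(F)$ if $\det F=1$ and $W(F)=\infty$ otherwise. For $\alpha\in[0,2)$, the energies under study are
\begin{align}\label{energies}
\Ical_\eps^\alpha(u)=\frac1{\eps^\alpha}\int_\Omega W(\nabla^\eps u)\dd x,\qquad u\in H^1(\Omega;\R^3).
\end{align}

\subsection{Statement of the main results}

The limits as $\eps\to0$ are expressed through
\begin{align}\label{Wmin}
\Wmin(\xi)=\inf\{W(F):F\in\R^{3\times3},\ Fe_1=\xi\},\qquad\xi\in\R^3,
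\end{align}
and its convex envelope $\Wc$. They are finite only on functions of $x_1$. For $\alpha=0$, the $\Gamma$-limit is $|\omega|\int_0^L\Wc(u')\dd x_1$ (Theorem~\ref{theo:0}). For $0<\alpha<2$, it equals zero if $\Wc(u')=0$ almost everywhere and is infinite otherwise (Theorem~\ref{theo:alpha}).

These are the two main results~\cite[Theorems~3.1 and~4.1]{EnK19}, with one improvement. The assumption that $W_0$ is comparable to $\dist^2(\cdot,\SO(3))$, made there for $\alpha\geq\frac12$, is needed here only for $\alpha\geq1$.

\subsection{Approach and techniques}

After the usual one-dimensional relaxation, the task is to pass from one affine volume-preserving map to another within a short piece of the tube. Two such maps can be joined continuously across a plane if their gradients differ by a shear along that plane, and by Gaussian elimination, finitely many shears lead from any matrix of determinant one to any other.

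In the standard basis this is of no use, because two of the three coordinate planes run along the string. We therefore take a basis in which the string is the \emph{diagonal of the unit cube}. Then every coordinate plane cuts across the tube, and the shears can be carried out one after the other, each within a length of order $\eps$. A junction thus costs $\Ocal(\eps)$, which settles all $\alpha<1$. For $\alpha\geq1$ only rotations have to be joined, and we use $9N$ shears of size $\Ocal(1/N)$, at a cost of $\Ocal(\eps/N)$.

Several ingredients have been used before. The lower bound and the relaxation step are classical, cf.~\cite{ABP91}. Spreading a rotation over a length much larger than $\eps$ is the idea behind the upper bounds for $\alpha>0$ in~\cite{Sca06,EnK19}. The factorization of a planar rotation into three shears is known from image processing~\cite{Pae86}. Closest to our construction is the work of Engl, Kr\"omer \& Kru\v{z}\'ik~\cite{EKK22} on two-dimensional strips in single-slip plasticity. They glue piecewise affine, area-preserving building blocks with oblique interfaces, designed for their slip constraint. What we add is the observation that, in a tilted basis, the factorization into elementary matrices supplies all the junctions needed in three dimensions.

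\section{Preliminaries}

\subsection{Notation}

We write $\Sl(3)$ for the $3\times3$ matrices of determinant one, $|\cdot|$ for the Euclidean and Frobenius norms and for Lebesgue measure, $a\otimes n$ for the matrix $y\mapsto(n\cdot y)a$, and $s_+=\max\{s,0\}$. The superscript ${\rm c}$ marks convex hulls and convex envelopes, and $L_0(f)=\{f=0\}$. Step functions have finitely many steps, all of positive length. Functions on $(0,L)$ are also regarded as functions on $\Omega$. The index $\eps\in(0,1)$ runs through an arbitrary null sequence, and $\Gamma$-convergence is meant in the sequential sense.

\subsection{Hypotheses and properties of $W_0$ and $\Wmin$}

The hypotheses are those of~\cite{EnK19}, with positive constants $c_2,C_2,c_3,C_3$:
\begin{itemize}
\item[(H1)] $W_0$ is continuous;
\item[(H2)] $c_2|F|^2-C_2\leq W_0(F)\leq C_2(|F|^2+1)$ for all $F\in\R^{3\times3}$;
\item[(H3)] $c_3\dist^2(F,\SO(3))\leq W_0(F)\leq C_3\dist^2(F,\SO(3))$ for all $F\in\R^{3\times3}$.
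\end{itemize}
Since (H2) follows from (H3), we assume (H1) and (H2) throughout. Every $\xi\neq0$ is the first column of a matrix in $\Sl(3)$, so $\Wmin$ is finite away from the origin. Hence the convex function $\Wc\geq0$ is finite everywhere, and therefore continuous.

\begin{lemma}\label{lem:convex}
For every $\xi\in\R^3$ there are $F_1,\dots,F_4\in\Sl(3)$ and $\lambda_1,\dots,\lambda_4\geq0$ with
\begin{align}\label{decomposition}
\sum_i\lambda_i=1,\qquad\sum_i\lambda_iF_ie_1=\xi,\qquad\sum_i\lambda_iW(F_i)=\Wc(\xi).
\end{align}
In particular, $L_0(\Wc)=L_0(\Wmin)^{\rm c}$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem~\cite[Corollary~17.1.5]{Roc70}, $\Wc(\xi)$ is the infimum of $\sum_i\lambda_i\Wmin(\xi_i)$ over all convex combinations $\xi=\sum_i\lambda_i\xi_i$ of four points. By~\eqref{Wmin}, it is thus the infimum of $\sum_i\lambda_iW(F_i)$ under the first two conditions in~\eqref{decomposition}. Take a minimizing sequence $(\lambda_i^k,F_i^k)_k$ with $\lambda_i^k\to\lambda_i$. By (H2), $\lambda_i^k|F_i^k|^2$ is bounded. If $\lambda_i>0$, then $F_i^k\to F_i\in\Sl(3)$ along a subsequence. If $\lambda_i=0$, then $\lambda_i^kF_i^k\to0$, and we put $F_i=\Id$. The limit is admissible, and it is a minimizer by (H1) and $W\geq0$.

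If $\Wc(\xi)=0$, then $\Wmin(F_ie_1)=0$ whenever $\lambda_i>0$, so $\xi\in L_0(\Wmin)^{\rm c}$. Conversely, $L_0(\Wc)$ is a convex set containing $L_0(\Wmin)$.
\end{proof}

\subsection{Technical tools}

Let $q_1,q_2,q_3$ be the columns of a rotation with first row $\frac1{\sqrt3}(1,1,1)$. They form an orthonormal basis with $q_j\cdot e_1=\frac1{\sqrt3}$ for all $j$. By a \emph{shear} we mean a matrix
\begin{align*}
\Id+s\,q_i\otimes q_j,\qquad s\in\R,\ i\neq j.
\end{align*}
A \emph{chain} of length $m$ from $G$ to $H$ is a sequence $G=P_0,P_1,\dots,P_m=H$ in $\Sl(3)$ such that each $P_{k-1}^{-1}P_k$ is a shear. A chain can be lengthened by repeating a member. The increments of a chain have the form $sP_{k-1}q_i\otimes q_j$. With $n_k=\sqrt3\,q_j$, we can therefore write
\begin{align}\label{increments}
P_k-P_{k-1}=a_k\otimes n_k,\qquad\text{where } a_k\in\R^3,\quad n_k\cdot e_1=1,\quad|n_k-e_1|=\sqrt2.
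\end{align}

\begin{lemma}[Chains of shears]\label{lem:chains}
a) For all $G,H\in\Sl(3)$ there is a chain from $G$ to $H$.

b) For all $G,H\in\SO(3)$ and every integer $N\geq2$ there is a chain of length $9N$ from $G$ to $H$ whose members have distance at most $\pi/N$ from $\SO(3)$.
\end{lemma}

\begin{proof}
a) In the basis $q_1,q_2,q_3$, the shears are the elementary matrices, which add a multiple of one column to another. By Gaussian elimination, every matrix in $\Sl(3)$ is a product of these (see e.g.~\cite[Chapter~XIII, \S9]{Lan02}). Apply this to $G^{-1}H$.

b) Using Euler angles, write $G^{-1}H$ as a product of three rotations about the axes $q_3,q_1,q_3$, with angles in $[-\pi,\pi]$. Split each of them into $N$ equal rotations. Every one of the resulting $3N$ factors is a rotation in a coordinate plane by an angle $\theta$ with $|\theta|\leq\pi/N$. It is a product of three shears, because
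\begin{align*}
\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}
=\begin{pmatrix}1&-\tau\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \sin\theta&1\end{pmatrix}
\begin{pmatrix}1&-\tau\\0&1\end{pmatrix},\qquad\tau=\tan\frac\theta2.
\end{align*}
This gives a chain of length $9N$ in which $P_0,P_3,P_6,\dots$ are rotations. Any other member equals $R(\Id\pm\tau\,q_i\otimes q_j)$, where $R$ is the adjacent rotation in the chain. Its distance from $R$ is $|\tau|\leq|\theta|\leq\pi/N$.
\end{proof}

The second lemma turns chains into deformations.

\begin{lemma}[Piecewise affine junctions]\label{lem:junctions}
Let $F:(0,L)\to\Sl(3)$ be a step function with successive values $G_0,\dots,G_K$, and let $w\in H^1(0,L;\R^3)$ satisfy $w'=Fe_1$. Suppose that for each $\eps$ and each $i=1,\dots,K$ there is a chain of length $m_\eps$ from $G_{i-1}$ to $G_i$ within a set $\Kcal_\eps\subset\Sl(3)$. Suppose also that $\eps m_\eps\to0$ and that the sets $\Kcal_\eps$ are uniformly bounded.

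Then there are continuous piecewise affine maps $w_\eps$ with $w_\eps\to w$ strongly in $H^1(\Omega;\R^3)$ such that, for small $\eps$ and a constant $C$ depending only on $K$ and $\omega$,
\begin{align}\label{cost}
\int_\Omega W(\nabla^\eps w_\eps)\dd x\leq|\omega|\int_0^LW(F)\dd x_1+C\eps m_\eps\sup_{\Kcal_\eps}W.
\end{align}
\end{lemma}

\begin{proof}
Let $\rho=\sup\{|p|:p\in\omega\}$, $h=3\rho\eps$ and $m=m_\eps$.

\textit{Step 1: One junction.} For a chain $P_0,\dots,P_m$ with increments~\eqref{increments}, define the continuous piecewise affine map
\begin{align}\label{junction}
z(y)=\sum_{k=1}^m\bigl(n_k\cdot y-(k-\tfrac12)h\bigr)_+\,a_k,\qquad y\in\R\times\eps\omega.
\end{align}
In this tube, $|n_k\cdot y-y_1|\leq\sqrt2\rho\eps<h/2$. The gradient of the $k$-th summand is therefore $0$ for $y_1<(k-1)h$, it is $P_k-P_{k-1}$ for $y_1>kh$, and it takes one of these two values in between; see Figure~\ref{fig:junction}. The sum telescopes, and almost everywhere
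\begin{align}\label{gradz}
P_0+\nabla z(y)\in\begin{cases}
\{P_0\}&\text{if }y_1<0,\\
\{P_{k-1},P_k\}&\text{if }(k-1)h<y_1<kh,\quad k=1,\dots,m,\\
\{P_m\}&\text{if }y_1>mh.
\end{cases}
\end{align}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (-1.5,0)--(7.5,0) (-1.5,1)--(7.5,1);
\foreach \x in {0,2,4,6} \draw[dashed] (\x,0)--(\x,1);
\draw[thick] (0.4,0)--(1.6,1) (3.6,0)--(2.4,1) (4.4,0)--(5.6,1);
\node[fill=white,inner sep=2pt] at (0,0.5) {$P_0$};
\node[fill=white,inner sep=2pt] at (2,0.5) {$P_1$};
\node[fill=white,inner sep=2pt] at (4,0.5) {$P_2$};
\node[fill=white,inner sep=2pt] at (6,0.5) {$P_3$};
\node[below] at (0,0) {$0$};
\node[below] at (2,0) {$h$};
\node[below] at (4,0) {$2h$};
\node[below] at (6,0) {$3h$};
\end{tikzpicture}
\caption{The values of $P_0+\nabla z$ for $m=3$. Each interface crosses the tube within its own slab, so no two of them meet there.}
\label{fig:junction}
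\end{figure}

\textit{Step 2: Assembly.} Let $t_i$ be the point where $F$ passes from $G_{i-1}$ to $G_i$, and let $z_i$ be the map~\eqref{junction} for the corresponding chain. Put
\begin{align*}
w_\eps(x)=b_\eps+G_0y+\sum_{i=1}^Kz_i(y-t_ie_1),\qquad y=(x_1,\eps x_2,\eps x_3),
\end{align*}
with $b_\eps\in\R^3$ such that $w_\eps$ and $w$ have the same mean value on $\Omega$. Since $mh\to0$, the intervals $[t_i,t_i+mh]$ are disjoint subsets of $(0,L)$ for small $\eps$. Their union $T_\eps$ has measure $3\rho K\eps m$. By~\eqref{gradz}, almost everywhere,
\begin{align*}
\nabla^\eps w_\eps(x)=F(x_1)\quad\text{if }x_1\notin T_\eps,\qquad\nabla^\eps w_\eps(x)\in\Kcal_\eps\quad\text{if }x_1\in T_\eps.
\end{align*}
In particular, $\det\nabla^\eps w_\eps=1$, and~\eqref{cost} holds with $C=3\rho K|\omega|$. As $|T_\eps|\to0$ and the $\Kcal_\eps$ are uniformly bounded, $\nabla^\eps w_\eps\to F$ in $L^2$. Hence $\nabla w_\eps\to(Fe_1|0|0)=\nabla w$ in $L^2$, and Poincar\'e's inequality gives $w_\eps\to w$ in $H^1(\Omega;\R^3)$.
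\end{proof}

\section{The regime $\alpha=0$}

In this regime it is enough to use one fixed chain for each junction.

\begin{theorem}\label{theo:0}
Assume (H1) and (H2). As $\eps\to0$, the functionals $\Ical_\eps^0$ from~\eqref{energies} $\Gamma$-converge in the weak topology of $H^1(\Omega;\R^3)$ to
\begin{align*}
\Ical^0(u)=\begin{cases}\displaystyle|\omega|\int_0^L\Wc(u')\dd x_1&\text{if }u\in H^1(0,L;\R^3),\\ \infty&\text{otherwise.}\end{cases}
\end{align*}
Sequences $(u_\eps)_\eps$ with $\int_\Omega u_\eps\dd x=0$ and $\sup_\eps\Ical_\eps^0(u_\eps)<\infty$ are relatively weakly compact in $H^1(\Omega;\R^3)$.
\end{theorem}

\begin{proof}
\textit{Part I: Lower bound and compactness.} If $\Ical_\eps^0(u_\eps)$ is bounded, then $\nabla^\eps u_\eps$ is bounded in $L^2$ by (H2), and so is $\nabla u_\eps$. For mean value zero, Poincar\'e's inequality yields the compactness.

Now let $u_\eps\weakly u$ in $H^1(\Omega;\R^3)$. To prove the liminf-inequality, we may pass to a subsequence and assume that the energies are bounded. Then $\partial_2u_\eps,\partial_3u_\eps\to0$ in $L^2$, so $u\in H^1(0,L;\R^3)$ because $\omega$ is connected. The functional $g\mapsto\int_\Omega\Wc(g)\dd x$ on $L^2(\Omega;\R^3)$ is convex and, by Fatou's lemma, lower semicontinuous. It is thus weakly lower semicontinuous. Since $W(F)\geq\Wc(Fe_1)$ for all $F$,
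\begin{align*}
\liminf_{\eps\to0}\Ical_\eps^0(u_\eps)\geq\liminf_{\eps\to0}\int_\Omega\Wc(\partial_1u_\eps)\dd x\geq\Ical^0(u).
\end{align*}

\textit{Part II: Upper bound.} We may assume that $\Ical^0(u)<\infty$.

\textit{Step 1: Relaxation.} For $j\in\N$, divide $(0,L)$ into $j$ intervals of equal length. On each such interval $I$, apply Lemma~\ref{lem:convex} to the mean value $\xi_I$ of $u'$ over $I$. Cut $I$ into pieces of lengths $\lambda_i|I|$, dropping empty ones, and assign the value $F_i$ to the $i$-th piece. This defines a step function $F^j:(0,L)\to\Sl(3)$. By~\eqref{decomposition} and Jensen's inequality,
\begin{align}\label{relaxation}
|\omega|\int_0^LW(F^j)\dd x_1=|\omega|\sum_I|I|\,\Wc(\xi_I)\leq\Ical^0(u).
\end{align}
Let $w^j(t)=u(0)+\int_0^tF^je_1\dd x_1$. By~\eqref{relaxation} and (H2), the sequence $(w^j)_j$ is bounded in $H^1(0,L;\R^3)$. By~\eqref{decomposition}, $w^j=u$ at the endpoints of every $I$, so that $\sup|w^j-u|\leq(L/j)^{1/2}\|(w^j-u)'\|_{L^2}\to0$. Hence $w^j\weakly u$ in $H^1$.

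\textit{Step 2: Junctions.} Fix $j$. Join successive values of $F^j$ by chains from Lemma~\ref{lem:chains}\,a), of a common length and independent of $\eps$. Their members form a finite subset of $\Sl(3)$, on which $W$ is bounded. Lemma~\ref{lem:junctions} and~\eqref{relaxation} provide $w^j_\eps\to w^j$ in $H^1(\Omega;\R^3)$ with
\begin{align}\label{ordereps}
\Ical_\eps^0(w^j_\eps)\leq\Ical^0(u)+\Ocal(\eps)\qquad\text{as }\eps\to0.
\end{align}

\textit{Step 3: Recovery sequence.} Choose $\eps_j$ strictly decreasing to $0$ such that, for all $\eps\leq\eps_j$,
\begin{align*}
\|w^j_\eps-w^j\|_{H^1}\leq\tfrac1j\qquad\text{and}\qquad\Ical_\eps^0(w^j_\eps)\leq\Ical^0(u)+\tfrac1j.
\end{align*}
Set $u_\eps=w^j_\eps$ for $\eps_{j+1}<\eps\leq\eps_j$. Then $u_\eps\weakly u$ in $H^1(\Omega;\R^3)$ and $\limsup_{\eps\to0}\Ical_\eps^0(u_\eps)\leq\Ical^0(u)$.
\end{proof}

\section{The regime $0<\alpha<2$}

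Here the junctions must cost $o(\eps^\alpha)$. Only the choice of chains changes, and only for $\alpha\geq1$.

\begin{theorem}\label{theo:alpha}
Let $0<\alpha<2$. Assume (H1) and (H2), and in addition (H3) if $\alpha\geq1$. As $\eps\to0$, the functionals $\Ical_\eps^\alpha$ from~\eqref{energies} $\Gamma$-converge in the weak topology of $H^1(\Omega;\R^3)$ to
\begin{align*}
\Ical^\alpha(u)=\begin{cases}0&\text{if }u\in H^1(0,L;\R^3)\text{ and }u'\in L_0(\Wmin)^{\rm c}\text{ a.e.~in }(0,L),\\ \infty&\text{otherwise.}\end{cases}
\end{align*}
Sequences $(u_\eps)_\eps$ with $\int_\Omega u_\eps\dd x=0$ and $\sup_\eps\Ical_\eps^\alpha(u_\eps)<\infty$ are relatively weakly compact in $H^1(\Omega;\R^3)$.
\end{theorem}

\begin{remark}
For $\alpha\geq1$, hypotheses (H1) and (H2) alone do not suffice. This is in line with the energy scaling of two-phase rods found by Mora \& M\"uller~\cite{MoM07}. The following example plays no role in the proof of the theorem.

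Let $W_0=\dist^2(\cdot,\{\Id,B\})$ with $B=\diag(-1,-1,1)$, so that $0\in L_0(\Wmin)^{\rm c}$. Suppose that $\Ical_\eps^\alpha(u_\eps)\to0$. Then the mean of $W_0(\nabla^\eps u_\eps)$ over the slab $(t,t+\eps)\times\omega\subset\Omega$ tends to zero uniformly in $t$. The rigidity estimate~\cite[Theorem~3.1]{FJM02} states that on a bounded Lipschitz domain,
\begin{align*}
\min_{R\in\SO(3)}\|\nabla v-R\|_{L^2}\leq C\|\dist(\nabla v,\SO(3))\|_{L^2}\qquad\text{for all }v\in H^1,
\end{align*}
with $C$ invariant under translations and dilations of the domain. Apply it on $(t,t+\eps)\times\eps\omega$. On each slab, $\nabla^\eps u_\eps$ is then close in mean square to a constant matrix, and hence to $\Id$ or to $B$, uniformly in $t$. Overlapping slabs must make the same choice. So every weak limit satisfies $u'\equiv e_1$ or $u'\equiv-e_1$, and $u=0$ cannot be recovered.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:alpha}]
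By Lemma~\ref{lem:convex}, $\Ical^\alpha(u)=0$ if and only if $\Ical^0(u)=0$.

\textit{Part I: Lower bound and compactness.} If $\Ical_\eps^\alpha(u_\eps)$ is bounded, then $\Ical_\eps^0(u_\eps)=\eps^\alpha\Ical_\eps^\alpha(u_\eps)\to0$. Theorem~\ref{theo:0} gives the compactness and shows that $\Ical^0(u)=0$ for every weak limit $u$. This implies the liminf-inequality.

\textit{Part II: Upper bound.} Let $\Ical^0(u)=0$, and take $F^j$ and $w^j$ from Step~1 of the previous proof. By~\eqref{relaxation}, $W$ vanishes on all values of $F^j$. It suffices to find, for fixed $j$, maps $w^j_\eps\to w^j$ in $H^1(\Omega;\R^3)$ with $\Ical_\eps^\alpha(w^j_\eps)\to0$, since Step~3 of that proof then applies with $\Ical_\eps^\alpha$ in place of $\Ical_\eps^0$.

\textit{The case $\alpha<1$.} The maps in~\eqref{ordereps} satisfy $\Ical_\eps^\alpha(w^j_\eps)=\Ocal(\eps^{1-\alpha})$, which tends to zero.

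\textit{The case $\alpha\geq1$.} By (H3), the values of $F^j$ are rotations. Join them by the chains of Lemma~\ref{lem:chains}\,b) with $N=\lceil\eps^{-\alpha/2}\rceil\geq2$. Lemma~\ref{lem:junctions} applies with $m_\eps=9N$ and
\begin{align*}
\Kcal_\eps=\{P\in\Sl(3):\dist(P,\SO(3))\leq\pi/N\},
\end{align*}
because $\eps m_\eps=\Ocal(\eps^{1-\alpha/2})\to0$. From~\eqref{cost} and (H3) we obtain
\begin{align*}
\Ical_\eps^\alpha(w^j_\eps)\leq\frac{9C\eps N}{\eps^\alpha}\cdot\frac{C_3\pi^2}{N^2}\leq9\pi^2CC_3\,\eps^{1-\alpha/2},
\end{align*}
which tends to zero as $\alpha<2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP91}
E.~Acerbi, G.~Buttazzo, and D.~Percivale.
A variational definition of the strain energy for an elastic string.
\emph{J. Elasticity}, 25:137--148, 1991.

\bibitem{CoD06}
S.~Conti and G.~Dolzmann.
Derivation of elastic theories for thin sheets and the constraint of incompressibility.
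In \emph{Analysis, Modeling and Simulation of Multiscale Problems}, pages 225--247. Springer, 2006.

\bibitem{CoD09}
S.~Conti and G.~Dolzmann.
$\Gamma$-convergence for incompressible elastic plates.
\emph{Calc. Var. Partial Differential Equations}, 34:531--551, 2009.

\bibitem{EnK19}
D.~Engl and C.~Kreisbeck.
Asymptotic variational analysis of incompressible elastic strings.
arXiv:1909.07901, 2019.

\bibitem{EnK21}
D.~Engl and C.~Kreisbeck.
Theories for incompressible rods: a rigorous derivation via $\Gamma$-convergence.
\emph{Asymptot. Anal.}, 124:1--28, 2021.

\bibitem{EKK22}
D.~Engl, S.~Kr\"omer, and M.~Kru\v{z}\'ik.
Asymptotic analysis of single-slip crystal plasticity in the limit of vanishing thickness and rigid elasticity.
arXiv:2211.15345, 2022.

\bibitem{FJM02}
G.~Friesecke, R.~D. James, and S.~M\"uller.
A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity.
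\emph{Comm. Pure Appl. Math.}, 55:1461--1506, 2002.

\bibitem{Lan02}
S.~Lang.
\emph{Algebra}. Revised third edition, Springer, 2002.

\bibitem{LeR95}
H.~Le~Dret and A.~Raoult.
The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity.
\emph{J. Math. Pures Appl.}, 74:549--578, 1995.

\bibitem{MeR26}
N.~P. Melillo and D.~Reggiani.
Fractured membranes under determinant constraints: the case of cohesive surface energies.
arXiv:2603.22265, 2026.

\bibitem{MoM07}
M.~G. Mora and S.~M\"uller.
Derivation of a rod theory for multiphase materials.
\emph{Calc. Var. Partial Differential Equations}, 28:161--178, 2007.

\bibitem{Pae86}
A.~W. Paeth.
A fast algorithm for general raster rotation.
In \emph{Proceedings of Graphics Interface '86}, pages 77--81, 1986.

\bibitem{Roc70}
R.~T. Rockafellar.
\emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Sca06}
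L.~Scardia.
The nonlinear bending-torsion theory for curved rods as $\Gamma$-limit of three-dimensional elasticity.
\emph{Asymptot. Anal.}, 47:317--343, 2006.

\bibitem{Tra06}
K.~Trabelsi.
Modeling of a membrane for nonlinearly elastic incompressible materials via $\Gamma$-convergence.
\emph{Anal. Appl.}, 4:31--60, 2006.

\end{thebibliography}

\end{document}
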